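\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gotM}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Products of ladder representations]{Subrepresentation lattices and decomposition problems for products of ladder representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all subrepresentations of a representation of $p$-adic $GL_n$ that is parabolically induced from two arbitrary ladder representations. They correspond to the upper sets of an explicit poset of noncrossing matchings. This strengthens Gurevich's description of the irreducible subquotients, and shows that the socle and radical filtrations coincide. For Lapid's products of Catalan length, the poset is the lattice of noncrossing partitions.

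We also prove that, for an unbounded number of ladders, it is NP-hard to decide whether a given irreducible representation occurs in the product, and \#P-hard to compute its multiplicity.

Both proofs use graded modules over KLR algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field. Parabolic induction defines a product $\pi_1\times\pi_2$ on smooth complex finite-length representations of the groups $GL_n(F)$. For irreducible $\pi_1,\pi_2$, the class of the product in the Grothendieck ring is governed by Kazhdan--Lusztig polynomials, and explicit descriptions of it are rare. Descriptions of the representation itself are rarer still.

For two \emph{ladder representations}, the Grothendieck class is known. Gurevich showed that it is multiplicity-free \cite{G1}, and then characterized its constituents by a pattern avoidance condition together with a Jacquet module condition \cite{G2}. His rule can be tested in polynomial time, and it proves Lapid's conjecture that certain products have Catalan length.

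Less is known about how the constituents are glued together. Lapid and M\'inguez \cite{LM} proved that the socle and the cosocle are irreducible, and computed them. For the corresponding snake modules of quantum affine algebras, Brito and Moura \cite{BM} recently constructed a chain of submodules for certain pairs, and conjectured that it is part of a composition series.

Our main result (Theorem \ref{thm-main}) gives the whole lattice of subrepresentations of $\pi_1\times\pi_2$, for every pair of ladders and with no regularity assumption. Our second result (Theorem \ref{thm-hard}) shows that the polynomial-time rule of \cite{G2} has no extension to arbitrary products of ladders, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Main result and examples}\label{sec-intro}
Let $\pi_1,\pi_2$ be ladders on one supercuspidal line (otherwise the product is irreducible). List the begin points of all their segments as $\lambda_1\leq\dots\leq\lambda_n$, and the end points as $\mu_1\leq\dots\leq\mu_n$. Give an entry colour $c\in\{1,2\}$ if it comes from $\pi_c$. In a tie, colour $1$ is listed first.

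Represent the $\lambda_i$ by $n$ points on the bottom side of a rectangle and the $\mu_j$ by $n$ points on its top side, both from left to right. A bottom point of colour $1$ or a top point of colour $2$ is \emph{positive}, and the other points are \emph{negative}. The \emph{reading order} runs along the bottom from left to right, and then along the top from right to left.

A \emph{diagram} is a noncrossing perfect matching of the $2n$ points. It is \emph{compatible} if every arc joins points of opposite signs. For compatible $D,D'$ we put
\begin{align*}
d(D)&=\#\{\text{arcs of $D$ whose first endpoint in the reading order is negative}\},\\
\dist(D,D')&=n-\#\{\text{connected components of the graph } D\cup D'\}.
\end{align*}

The candidates for subquotients are the irreducible representations $\Pi(x)$ with multisegment $\sum_i[\lambda_i,\mu_{x(i)}]$. Here $x$ runs over a set $X$ of $321$-avoiding permutations (Section \ref{sec-mult}), and each such $x$ has a Temperley--Lieb diagram $D(x)$. Let $S$ be the set of $x\in X$ for which $D(x)$ is compatible.

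\begin{theorem}[Short form of Theorem \ref{thm-main}]
The irreducible subquotients of $\pi_1\times\pi_2$ are the $\Pi(x)$ with $x\in S$. The subrepresentations of $\pi_1\times\pi_2$ correspond bijectively to the upper sets of $S$ for the partial order
\[
x\preceq y\quad\Longleftrightarrow\quad d(D(y))-d(D(x))=\dist(D(x),D(y)).
\]
\end{theorem}

In Lapid's case the signs alternate and every diagram occurs. The poset $S$ is then the lattice of noncrossing partitions of $\{1,\dots,n\}$, and the lengths of the Loewy layers are the Narayana numbers (Corollary \ref{cor-cat}).

As another example, take the multisegments
\[
[10,12]+[12,14]+[13,16],\qquad [11,13]+[14,15]
\]
from the introduction of \cite{G2}. The signs read $+-++--+-+-$. A compatible diagram must join the fourth point to the fifth. The other eight signs alternate, so there are $14$ compatible diagrams. One of them, with $d=1$, belongs to $x=(23451)$. It is excluded because $[14,12]$ is not a segment. So the product has length $13$, and its Loewy layers have lengths $1,5,6,1$, starting from the cosocle.

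\subsection{Products of many ladders}
One would like an efficient decomposition rule for any number of ladders. The next theorem is an obstruction. Representations are input as multisegments, and the integers may be written in unary.

\begin{theorem}\label{thm-hard}
Given ladder representations $\pi_1,\dots,\pi_k$ and an irreducible representation $\sigma$, it is NP-hard to decide whether $\sigma$ is a subquotient of $\pi_1\times\dots\times\pi_k$, and \#P-hard to compute its multiplicity. This holds even if all segments of the ladders have length at most $3$.
\end{theorem}

Here $k$ is part of the input. We do not know the complexity for any fixed $k\geq3$.

\subsection{Relation to KLR algebras and arc algebras}
We work with modules over Khovanov--Lauda--Rouquier (KLR) algebras. A word in the character of $\pi_1\times\pi_2$ describes a motion of $n$ particles, whose collisions draw a planar tangle. We show that the tangle determines the only subquotient in which the word occurs. The extensions between subquotients can then be read from single generators of the algebra.

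Several ingredients come from earlier work. On the level of Grothendieck groups, the description of $S$ by matchings restates the main theorem of \cite{G2}. It is the counterpart of the Rhoades--Skandera expansion of a product of two complementary minors \cite{RS1,RS2}, and the powers of $q$ are those of the graphical calculus of Frenkel and Khovanov \cite{FK}. We reprove this part because we need the characters. The passage from words to tangles follows an idea of Brundan and Stroppel \cite{BS} for level two cyclotomic algebras.

The closest result on submodules is that of Bowman, De Visscher, Hazi and Stroppel \cite[Theorem C]{BDHS}. They describe the submodule lattices of Verma modules over extended Khovanov arc algebras by combinatorics of the same kind. Those modules are related to level two Specht modules, while a general product of two ladders is a skew Specht module. Our proof does not use the results of \cite{BDHS,BS,G2}. Theorem \ref{thm-hard} rests on Lusztig's quadratic form for tight monomials \cite{Lus,Rei}.

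\subsection{Outline}
Sections \ref{sec-prelim} and \ref{sec-back} fix notation and state the results that we quote. Section \ref{sec-main} contains the main theorem and its corollaries. Section \ref{sec-tangle} attaches tangles to words. The subquotients are found in Section \ref{sec-sub}, and the order on them in Section \ref{sec-ext}. Section \ref{sec-hard} proves Theorem \ref{thm-hard}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Generalities on representation theory}
Fix an irreducible supercuspidal representation $\rho$, and put $\nu=|\det|_F$. All representations will have finite length and supercuspidal support in $\{\rho\nu^i\}_{i\in\mathbb Z}$.

A \emph{segment} is a pair of integers $[a,b]$ with $a\leq b+1$. It is \emph{empty} if $a=b+1$. We write $L([a,b])$ for the unique irreducible quotient of $\rho\nu^a\times\dots\times\rho\nu^b$, which is the unit for $\times$ if the segment is empty. Define a strict partial order by $[a,b]\ll[a',b']$ if $a<a'$ and $b<b'$.

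We use the Langlands--Zelevinsky classification in the following form (\cite{Zel}; see also \cite[\S3]{LM}). Enumerate a multisegment $\gotM=\Delta_1+\dots+\Delta_n$ so that $\Delta_i\ll\Delta_j$ never holds for $i<j$. We call such an enumeration \emph{standard}. Then $L(\Delta_1)\times\dots\times L(\Delta_n)$ has a unique irreducible quotient $L(\gotM)$, which depends only on the multiset of nonempty segments. Every irreducible representation arises from exactly one such multiset. If the $\Delta_i$ are pairwise incomparable, then the product is irreducible.

A \emph{ladder representation} is $L(\Delta_1+\dots+\Delta_k)$ with $\Delta_1\ll\dots\ll\Delta_k$.

\subsection{Multisegments}\label{sec-mult}
Let $\lambda,\mu\in\mathbb Z^n$ be weakly increasing, with no integer occurring more than twice in either. If $x\in S_n$ satisfies $\lambda_i\leq\mu_{x(i)}+1$ for all $i$, we put
\[
\gotM^x=\sum_{i=1}^n[\lambda_i,\mu_{x(i)}],\qquad \Pi(x)=L(\gotM^x).
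\]
Without changing $\gotM^x$, we may replace $x$ by the longest element of its double coset for the stabilizers of $\lambda$ and $\mu$. That element satisfies
\begin{equation}\label{eq-long}
x(i)>x(i+1)\ \text{ if }\lambda_i=\lambda_{i+1},\qquad x^{-1}(j)>x^{-1}(j+1)\ \text{ if }\mu_j=\mu_{j+1}.
\end{equation}
Let $X=X(\lambda,\mu)$ be the set of $321$-avoiding $x$ for which $\gotM^x$ is defined and \eqref{eq-long} holds.

\subsection{Diagrams}
Diagrams form a monoid, in which $PQ$ is obtained by placing $Q$ on top of $P$ and erasing closed loops. It is generated by $E_1,\dots,E_{n-1}$. The diagram $E_j$ joins the bottom points $j,j+1$ by a \emph{cap} and the top points $j,j+1$ by a \emph{cup}, and its other strands are vertical.

For a $321$-avoiding $x$, draw wires from each bottom point $i$ to the top point $x(i)$, so that no two wires cross twice. Replace every crossing by a cap with a cup above it. No loops arise, the resulting diagram $D(x)$ depends only on $x$, and $x\mapsto D(x)$ is a bijection from the $321$-avoiding permutations onto the diagrams \cite{FG,RS1}.

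The \emph{forced arcs} are those joining bottom points $i,i+1$ with $\lambda_i=\lambda_{i+1}$, and those joining top points $j,j+1$ with $\mu_j=\mu_{j+1}$. Let $\cN$ be the set of diagrams that contain all forced arcs.

A \emph{colouring} assigns $1$ or $2$ to each of the $2n$ points, so that the two rows have equally many points of colour $1$, and each forced arc is coloured $1,2$ from left to right. Signs, compatibility and $d$ are defined for any colouring as in Section \ref{sec-intro}.

\section{Background}\label{sec-back}

\subsection{KLR algebras and characters}
Let $\alpha_i$, $i\in\mathbb Z$, be the simple roots of type $A_\infty$. Thus $(\alpha_i,\alpha_j)$ equals $2,-1,0$ when $|i-j|$ is $0$, $1$, or larger. A word $u=(u_1,\dots,u_N)$ in the alphabet $\mathbb Z$ has \emph{content} $\sum_r\alpha_{u_r}$. The word $s_ru$ is obtained by swapping $u_r$ and $u_{r+1}$.

The complex KLR algebra $R(\beta)$ is a graded algebra with three kinds of generators:
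\begin{itemize}
\item orthogonal idempotents $e(u)$ with sum $1$, one for each word of content $\beta$;
\item polynomial generators of degree $2$, which commute with the $e(u)$;
\item elements $\psi_r$, where $\psi_re(u)=e(s_ru)\psi_r$ has degree $-(\alpha_{u_r},\alpha_{u_{r+1}})$.
\end{itemize}

Our category of representations is equivalent to the sum over $\beta$ of the categories of finite-dimensional $R(\beta)$-modules on which the polynomial generators are nilpotent (\cite{BK,Rou}; see \cite[\S3]{G3}). The equivalence takes $\rho\nu^i$ to the simple $R(\alpha_i)$-module, and takes $\times$ to the convolution product. After twisting by the automorphism that reverses words, if necessary, it preserves the order of the factors. We identify the two categories.

We call $u$ a \emph{word of} $M$ if $e(u)M\neq0$. For graded $M$ we put $\ch M=\sum_u\dim_q(e(u)M)\,u$. The following facts are in \cite{KL}.
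\begin{enumerate}
\item[(K1)] Each simple module has a grading for which its character is invariant under $q\mapsto q^{-1}$. We always use this grading. The graded simple modules are the shifts of these, and the characters of the simple modules are linearly independent over $\mathbb Q(q)$.
\item[(K2)] Let $e$ be the unit of $R_0=R(\beta)\otimes R(\beta')\subseteq R(\beta+\beta')$. Then $R(\beta+\beta')e$ is a free right $R_0$-module with basis $\{\psi_w\}$, where $w$ runs over the shuffles. The same holds for more factors. For two factors $w$ is $321$-avoiding, so $\psi_w$ does not depend on a reduced expression.
\item[(K3)] For $u=i_1^{a_1}\cdots i_t^{a_t}$ there is a graded projective module $P$ such that $\dim_qe(u)M=[a_1]!\cdots[a_t]!\,\dim_q\Hom(P,M)$ for every graded $M$. Here $[a]!$ is the balanced quantum factorial.
\end{enumerate}
By Frobenius reciprocity, if $L$ is a nonzero quotient of a product $L_1\times\dots\times L_t$ of simple modules, then $L_1\boxtimes\dots\boxtimes L_t$ embeds in the restriction of $L$. So every concatenation of words of $L_1,\dots,L_t$ is a word of $L$. The only word of $L([a,b])$ is $(a,a+1,\dots,b)$. This gives one more fact.
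\begin{enumerate}
\item[(K4)] Cut a standard enumeration of $\gotM$ into consecutive groups of pairwise incomparable segments. Shuffle the words of the segments within each group in any way, and concatenate the results. This is a word of $L(\gotM)$.
\end{enumerate}

\subsection{Ladders}\label{sec-ladder}
Regard the integers as \emph{sites}, and the letter $i$ as the instruction to move a particle from site $i$ to site $i+1$. The character of a ladder $L(\sum_j[a_j,b_j])$ is the sum, with coefficients $1$, of all words that take particles at the sites $a_j$ to the sites $b_j+1$ without ever putting two particles on one site \cite{KR,KrL}. These words are the standard tableaux of a skew shape.

\section{Main Problem}\label{sec-main}

We first describe the order. Call two diagrams \emph{neighbours} if they have exactly $n-2$ common arcs. A sequence of compatible diagrams is \emph{ascending} if consecutive terms are neighbours and $d$ increases at each step.

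\begin{lemma}\label{lem-comb}
Let $D,D'$ be compatible with a given colouring.
\begin{enumerate}
\item If they are neighbours, then $|d(D)-d(D')|=1$.
\item We have $d(D')-d(D)=\dist(D,D')$ if and only if there is an ascending sequence from $D$ to $D'$. In that case its terms can be chosen to contain all common arcs of $D$ and $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The diagrams differ on four points $p_1<p_2<p_3<p_4$, which are matched as $\{p_1p_2,p_3p_4\}$ and as $\{p_1p_4,p_2p_3\}$. So the four signs alternate. The two matchings contribute $0$ and $1$ to $d$ if $p_1$ is positive, and $2$ and $1$ if it is negative. In both cases, the smaller value belongs to the matching that joins each positive point to the next of the four in cyclic order.

(2) View compatible diagrams as bijections from the negative to the positive points. Then $\dist(D,D')$ is the least number of transpositions with product $D^{-1}D'$. So $\dist$ is a metric, and neighbours have distance $1$.

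Suppose that $p,r$ have opposite signs and are not joined in $D$, and that $D$ matches among themselves the points of one of the two open cyclic intervals between them. Replacing the arcs $pp'$, $rr'$ of $D$ by $pr$, $p'r'$ gives a compatible neighbour $D^{pr}$. Its distance to any compatible diagram containing $pr$ is one less than that of $D$.

If $D\neq D'$, this applies to a shortest arc $pr$ of $D'$ that is not in $D$. By iteration we connect $D$ to $D'$ in $\dist(D,D')$ steps, keeping all common arcs. If $d(D')-d(D)=\dist(D,D')$, then this sequence is ascending by (1).

For the converse, build a diagram $D_0$ by repeatedly joining a positive point to a negative point that directly follows it in the cyclic order of the unmatched points. If $D\neq D_0$, let $pr$ be the first arc in this construction that is not in $D$. Then $D^{pr}$ is defined, and $d(D^{pr})=d(D)-1$ by the last observation in (1). By induction, $d(D)=d(D_0)+\dist(D_0,D)$ for all compatible $D$. An ascending sequence with $k$ steps from $D$ to $D'$ now gives
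\[
k=d(D')-d(D)=\dist(D_0,D')-\dist(D_0,D)\leq\dist(D,D')\leq k.\qedhere
\]
\end{proof}

Let $\pi_1,\pi_2$ be ladders, with $\lambda$, $\mu$, the colouring and $S\subseteq X$ as in Section \ref{sec-intro}. Write $d(x)=d(D(x))$. By the lemma, $\preceq$ is a partial order on $S$.

\begin{theorem}\label{thm-main}
Let $\pi_1,\pi_2$ be any two ladder representations.
\begin{enumerate}
\item There is an integer $\kappa$ such that, in the graded Grothendieck group,
\[
[\pi_1\times\pi_2]=\sum_{x\in S}q^{\kappa+d(x)}[\Pi(x)].
\]
\item Sending a subrepresentation to its set of irreducible subquotients is an isomorphism from the lattice of subrepresentations of $\pi_1\times\pi_2$ onto the lattice of upper sets of $(S,\preceq)$.
\item In this poset, $y$ covers $x$ if and only if $D(x),D(y)$ are neighbours and $d(y)=d(x)+1$.
\end{enumerate}
\end{theorem}

The proof occupies the next three sections. We record two consequences first.

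\begin{corollary}\label{cor-loewy}
The socle and radical filtrations of $\pi_1\times\pi_2$ coincide. Starting from the cosocle, their layers are $\bigoplus_{d(x)=k}\Pi(x)$ for $k=\min_Sd,\dots,\max_Sd$.
\end{corollary}

\begin{proof}
The socle and the cosocle are irreducible \cite[\S6]{LM}, so $S$ has a least and a greatest element. Covers raise $d$ by one. Hence, for $k$ in the stated range, $\{d=k\}$ is the set of minimal elements of $\{d\geq k\}$, and also the set of maximal elements of $\{d\leq k\}$. By Theorem \ref{thm-main}(2), minimal elements give cosocles and maximal elements give socles.
\end{proof}

\begin{corollary}\label{cor-cat}
Suppose that $\lambda,\mu$ are strictly increasing, that $\lambda_n\leq\mu_1+1$, and that both rows are coloured $1,2,1,2,\dots$. Then $S$ is isomorphic to the lattice of noncrossing partitions of $\{1,\dots,n\}$, ordered by refinement. The Loewy layers of $\pi_1\times\pi_2$ have lengths $\frac1n\binom nk\binom n{k+1}$, for $0\leq k\leq n-1$.
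\end{corollary}

\begin{proof}
The signs read $+-+-\cdots$, so every diagram is $D(x)$ for some $x\in S$. Number the points in the reading order. In the usual bijection, a noncrossing partition corresponds to the diagram that joins $2i$ to $2i'-1$, where $i'$ is the cyclic successor of $i$ in its block. The diagram $D_0$ of the proof of Lemma \ref{lem-comb} has the arcs $\{2i-1,2i\}$. The blocks are the components of $D\cup D_0$, so there are $n-d(D)$ of them. Thus a cover in $S$ merges two blocks. Conversely, merging two noncrossing blocks changes exactly two successors. The count of noncrossing partitions by their number of blocks is due to Kreweras \cite{Kre}.
\end{proof}

\section{Tangle invariants of words}\label{sec-tangle}

\subsection{Collisions}
Fix $\lambda,\mu$ coming from a pair of ladders, and let $\beta$ be the content of their product. Place a particle at each site $\lambda_i$. A word of content $\beta$ is \emph{legal} if its letters can be carried out in turn, with no site ever holding more than two particles. The particles then end at the sites $\mu_j+1$.

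Number the particles $1,\dots,n$ from left to right. When two share a site, let the one with the higher number leave first, so that no overtaking occurs. Each move takes a short time, during which the particle is at no site. A \emph{collision} is a maximal time interval during which a given site holds two particles.

Given a legal word $u$, draw $n$ vertical lines with time running upwards, extended slightly beyond the start and the finish. For each collision, between particles $j$ and $j+1$ say, erase the corresponding stretch of these two lines. Insert a cap at its start and a cup at its end. We obtain a planar tangle $t(u)$. Let $\ell(u)$ be its number of loops, and let $D(u)$ be the diagram left after erasing them. The collisions in progress at the start and at the finish show that $D(u)\in\cN$. For $D\in\cN$ put
\[
\chi_D=\sum_{u\text{ legal},\ D(u)=D}(q+q^{-1})^{\ell(u)}\,u.
\]

\subsection{Characters of products}
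A colouring $\gamma$ splits $\lambda$ and $\mu$ into strictly increasing tuples $\lambda^c,\mu^c$, for $c=1,2$. If $\lambda^c_j\leq\mu^c_j+1$ always holds, these define two ladders. We then let $M_\gamma$ be their graded product, with colour $1$ first. Otherwise we put $M_\gamma=0$.

A \emph{splitting} of a word $u$ is a map $T$ from its positions to $\{1,2\}$, such that the subword of colour $c$ takes $\lambda^c$ to $\mu^c+1$ without putting two particles of colour $c$ on one site. By (K2) and Section \ref{sec-ladder}, the space $e(u)M_\gamma$ has a basis $\{v_T\}$ indexed by the splittings of $u$. It satisfies
\begin{gather}
\deg v_T=-\sum_{p<r,\ T(p)=2,\ T(r)=1}(\alpha_{u_p},\alpha_{u_r}),\label{eq-deg}\\
\psi_rv_T=v_{T\circ s_r}\quad\text{if }T(r)=1,\ T(r+1)=2.\label{eq-psi}
\end{gather}
In particular, all words of $M_\gamma$ are legal.

\begin{lemma}\label{lem-char}
There is an integer $\kappa=\kappa(\gamma)$ such that $\ch M_\gamma=\sum_Dq^{\kappa+d(D)}\chi_D$, where the sum is over the $D\in\cN$ compatible with $\gamma$.
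\end{lemma}

\begin{proof}
Let $u$ be legal. A splitting gives each particle a colour between consecutive collisions, and the two particles in a collision have different colours. So it colours the vertical pieces of $t(u)$, in agreement with $\gamma$ on the boundary, and with different colours on the two legs of each cap and each cup. Conversely, such a colouring of the pieces gives a colour to each move, and this is a splitting.

Orient colour $1$ upwards and colour $2$ downwards. Splittings then correspond to the orientations of $t(u)$ in which every non-closed component runs from a positive to a negative point. There are none unless $D(u)$ is compatible. If it is, each loop can be oriented freely.

We now compute \eqref{eq-deg}. Let $f_r$ be the indicator function of the sites that hold a particle of colour $2$ just before step $r$. A move $j$ of colour $2$ changes $f(i)-f(i+1)$ by $-(\alpha_j,\alpha_i)$. Hence a step $r$ of colour $1$ with $u_r=i$ contributes
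\[
\bigl(f_r(i)-f_r(i+1)\bigr)-\bigl(f_1(i)-f_1(i+1)\bigr).
\]
The sum of the second brackets depends only on $\gamma$. We have $f_r(i)=1$ exactly when the move ends a collision, as the right leg of a cup. We have $f_r(i+1)=1$ exactly when it starts one, as the left leg of a cap. The only caps and cups not created by moves are the forced arcs, whose colours are fixed. So, up to a constant depending on $\gamma$,
\[
\deg v_T=\#\{\text{cups traversed rightwards}\}-\#\{\text{caps traversed rightwards}\}.
\]

The right side is an isotopy invariant, since the cap and the cup of a zigzag are traversed in the same direction. The two orientations of a loop contribute $1$ and $-1$.

It remains to evaluate it on $D=D(u)$, drawn without zigzags. The number $d(D)$ counts the rightward cups, the leftward caps and the downward through strands. The number $k_2$ of bottom points of colour $2$ counts all caps and the downward through strands. So the value on $D$ is $d(D)-k_2$.
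\end{proof}

\subsection{The action of a crossing}

\begin{lemma}\label{lem-psi}
Let $u$ and $u'=s_ru$ be words of $M=M_\gamma$. Then $D(u)$ and $D(u')$ are equal or are neighbours. If $d(D(u'))>d(D(u))$, then $\psi_r\colon e(u)M\to e(u')M$ is bijective.
\end{lemma}

\begin{proof}
If $|u_r-u_{r+1}|\neq1$, then the words are equal or the two moves involve disjoint sites. In either case the tangles are isotopic.

Suppose that the two letters are $s-1$ and $s$. Both orders are legal, so site $s$ holds exactly one particle before step $r$. Let its number be $j+1$. In both words, particle $j$ moves to $s$ and particle $j+1$ moves to $s+1$. They collide in the order $(s-1,s)$, and do not in the order $(s,s-1)$. All other collisions are the same. So the tangles agree outside a small disc. Inside it, one has two vertical strands and the other has a cap and a cup.

If two of the four strands leaving the disc are connected outside it, then $D(u)=D(u')$. Otherwise all four run to the boundary. In this case $D(u),D(u')$ are neighbours, the loops are the same, and $\gamma$ dictates the colours of the four strands.

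In the latter case, since both diagrams are compatible, the two left strands have one colour and the two right strands have the other. So the two moves have distinct colours, which depend neither on their order nor on the splitting. Thus $T\mapsto T\circ s_r$ is a bijection between the splittings of $u$ and of $u'$. In one of the two words, colour $1$ always comes at position $r$. By \eqref{eq-psi}, $\psi_r$ maps the weight space of that word bijectively onto the other one. This map has degree $1$. By Lemma \ref{lem-char}, its source is therefore the word with the smaller value of $d$.
\end{proof}

\section{Irreducible subquotients}\label{sec-sub}

The first lemma is a variant of \cite[Corollary 4.13]{G1}.

\begin{lemma}\label{lem-321}
If all words of a simple $R(\beta)$-module $L$ are legal, then $L\cong\Pi(x)$ for some $x\in X$.
\end{lemma}

\begin{proof}
Write $L=L(\gotM)$ with nonempty segments. Concatenate their words in order of weakly decreasing begin points. By (K4) the result is legal. All segments beginning at $a$ are carried out before any letter $a-1$. So their number is at most the multiplicity of $a$ in $\lambda$. Add empty segments to $\gotM$ until its begin points are exactly $\lambda$. The content then forces the end points to be $\mu$. Hence $\gotM=\gotM^x$ for some $x$ satisfying \eqref{eq-long}.

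Suppose that $i<j<k$ and $x(i)>x(j)>x(k)$. Then
\[
\lambda_i\leq\lambda_j\leq\lambda_k\leq\mu_{x(k)}+1\leq\mu_{x(j)}+1\leq\mu_{x(i)}+1,
\]
so the three segments are pairwise incomparable. They are consecutive in some standard enumeration: list first the segments that are greater than one of the three, then the three, then the rest. By (K4) we may shuffle their words in any way. Choose a shuffle that first brings all three particles to the site $\lambda_k$. This gives an illegal word of $L$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-word}
For $x\in X$, the module $\Pi(x)$ has a legal word $u_x$ with $D(u_x)=D(x)$ that contains $\ell(u_x)$ disjoint pairs of equal adjacent letters.
\end{lemma}

\begin{proof}
Concatenate the words of the segments of $\gotM^x$ by decreasing begin points, with the longer segment first in a tie. For two copies of the same segment $[a,b]$, use instead the shuffle $(a,a,a+1,a+1,\dots,b,b)$. By (K4), this gives a word $u_x$ of $\Pi(x)$.

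In this proof, label by $i$ the particle that performs the $i$-th segment, so that overtaking is allowed. We claim that particles $i<k$ share a site at some time if and only if $x(i)>x(k)$. If $\lambda_i=\lambda_k$, both statements hold by \eqref{eq-long}. If $\lambda_i<\lambda_k$, then $k$ finishes before $i$ starts. They meet exactly when $\mu_{x(i)}\geq\mu_{x(k)}$, which by \eqref{eq-long} means $x(i)>x(k)$.

Three particles on one site would thus give a $321$ pattern, so $u_x$ is legal. Each inversion of $x$ gives exactly one collision, except that two copies of $[a,b]$ collide $b-a+2$ times. Such a pair meets no third particle, since that would again give a $321$ pattern. Its repeated collisions therefore have the effect of a single one, together with $b-a+1$ loops. With the repetitions removed, the collisions are the crossings of a wiring diagram of $x$ in which no two wires cross twice. Both assertions follow.
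\end{proof}

\begin{proposition}\label{prop-simple}
Every legal word $u$ has $D(u)=D(x)$ for some $x\in X$. Moreover, Theorem \ref{thm-main}(1) holds, and $\ch\Pi(x)=\chi_{D(x)}$ for all $x\in S$.
\end{proposition}

\begin{proof}
Let $V$ be the $\mathbb Q(q)$-span of the characters of the simple modules that have only legal words. It contains every $\ch M_\gamma$, and $\dim V\leq|X|$ by Lemma \ref{lem-321}.

For $D\in\cN$, let $h_j(D)$ be the number of unforced arcs with exactly one endpoint among the first $j$ points. These numbers determine $D$. Let $\gamma_D$ be the colouring in which each unforced arc of $D$ has a positive first endpoint and a negative second endpoint. Then $h_j(D)$ is the sum of the signs of the unforced points among the first $j$. So any $D'\in\cN$ compatible with $\gamma_D$ has $h_j(D')\geq h_j(D)$ for all $j$.

It follows that the equations of Lemma \ref{lem-char} for the colourings $\gamma_D$ form a triangular system, with powers of $q$ on the diagonal. Hence $\chi_D\in V$ for all $D\in\cN$. The $\chi_D$ have disjoint supports, and $\chi_{D(x)}\neq0$ for $x\in X$ by Lemma \ref{lem-word}. So the $\chi_{D(x)}$, $x\in X$, form a basis of $V$, and all other $\chi_D$ vanish. This proves the first assertion.

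Now let $L_1,\dots,L_m$ be the factors of a graded composition series of $\pi_1\times\pi_2$, occurring with shifts $q^{t_1},\dots,q^{t_m}$. Write $\ch L_a=\sum_{x\in X}c_{a,x}\chi_{D(x)}$. Then
\[
\dim_qe(u_x)L_a=(q+q^{-1})^{\ell(u_x)}c_{a,x}.
\]
By Lemma \ref{lem-word} and (K3), we have $c_{a,x}\in\mathbb N[q,q^{-1}]$. By (K1), it is invariant under $q\mapsto q^{-1}$. By Lemma \ref{lem-char}, the sum $\sum_aq^{t_a}c_{a,x}$ equals $q^{\kappa+d(x)}$ for $x\in S$, and is zero otherwise. So $c_{a,x}=0$ for $x\notin S$. For $x\in S$ there is exactly one $a$ with $c_{a,x}\neq0$, and it satisfies $c_{a,x}=1$ and $t_a=\kappa+d(x)$.

In particular, $d(D(u))$ is constant on the words of $L_a$. Since $L_a$ is simple, its set of words is connected under the swaps $s_r$. By Lemmas \ref{lem-psi} and \ref{lem-comb}(1), a swap that preserves $d$ preserves the diagram. Hence $\ch L_a=\chi_{D(x)}$ for a single $x\in S$. Finally, $L_a\cong\Pi(y)$ for some $y\in X$ by Lemma \ref{lem-321}. Since $u_y$ is a word of $L_a$, we get $y=x$.
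\end{proof}

\section{Extensions}\label{sec-ext}

Put $M=\pi_1\times\pi_2$, and $M_x=\bigoplus_{D(u)=D(x)}e(u)M$ for $x\in S$. By Proposition \ref{prop-simple}, each word of $M$ occurs in only one composition factor. Comparing dimensions of weight spaces, we see that every submodule, graded or not, equals $\bigoplus_{x\in U}M_x$, where $U$ labels its composition factors.

For $x,y\in S$, write $x\to y$ if $d(y)>d(x)$ and there are legal words $u$, $s_ru$ with $D(u)=D(x)$ and $D(s_ru)=D(y)$. In that case $D(x),D(y)$ are neighbours. Let $\unlhd$ be the reflexive and transitive closure of $\to$.

\begin{lemma}\label{lem-edge}
If $x\neq y$ and $\psi_r$ gives a nonzero map from a weight space in $M_x$ to one in $M_y$, then $x\to y$. The space $\bigoplus_{x\in U}M_x$ is a submodule if and only if $U$ is an upper set for $\unlhd$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-psi}, if $x\to y$ then every submodule containing $M_x$ contains $M_y$. Given a nonzero map as in the statement, Lemmas \ref{lem-psi} and \ref{lem-comb}(1) show that $x\to y$ or $y\to x$. In the second case, a submodule would contain $M_x$ exactly when it contains $M_y$. This fails for some term of a composition series. The last assertion follows, since the other generators preserve each weight space.
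\end{proof}

It remains to identify $\unlhd$ with $\preceq$. We do this first for long segments. Adding an integer $K\geq0$ to all entries of $\mu$ changes neither $\cN$, nor the colouring, nor $d$. It can only enlarge $S$.

\begin{lemma}\label{lem-far}
Replace $\mu$ by $\mu+K$, with $K$ sufficiently large. Then any two neighbours in $\cN$ are the diagrams of two legal words that differ by one swap $s_r$.
\end{lemma}

\begin{proof}
We first write the two diagrams as $PQ$ and $PE_jQ$. Among the four points on which they differ, two consecutive ones $p<p'$ lie in the same row. By symmetry, assume that this is the bottom row. One of the diagrams, $D^+$, contains the arc $pp'$. Call the other one $D^-$. Both match the points between $p$ and $p'$ among themselves, in the same way.

Let $P$ have these same arcs between the bottom points $p$ and $p'$. Let it join the bottom points $p,p'$ to the top points $p,p+1$, match the top points $p+2,\dots,p'$ among themselves, and be vertical elsewhere. Let $\overline P$ be its reflection in a horizontal line. Then $P\overline PD^-=D^-$ and $PE_p\overline PD^-=D^+$. So we take $j=p$ and $Q=\overline PD^-$.

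Express $P$ and $Q$ as products of generators. We realize the resulting expression for $PE_jQ$ by a word. First spread the particles apart by moving them to the right, highest number first. This creates no new collisions. For each factor $E_i$ in turn, let $s$ be the site of particle $i+1$. Move particle $i$ to $s-1$, apply the letters $(s-1,s)$, and spread the particles again. Finally move the particles to their destinations, highest number first. This is possible when $K$ is large, and a single $K$ serves for the finitely many pairs of neighbours.

Apart from those that produce the forced arcs, the collisions of this word are the factors of $PE_jQ$. Since $D^+$ already contains the forced arcs, the diagram of the word is $D^+$. Using $(s,s-1)$ at the distinguished factor $E_j$ removes that collision and gives $D^-$.
\end{proof}

We now shorten the segments. Suppose that in the final configuration the site $s$ holds $k\geq1$ particles and the site $s+1$ is empty. Let $\mu'$ be obtained by moving these $k$ particles to $s+1$. We mark the objects attached to $(\lambda,\mu')$ with a prime. Again $\cN$, the colouring and $d$ are unchanged, and $S\subseteq S'$.

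\begin{lemma}\label{lem-descent}
If $x,y\in S$ and $x\unlhd'y$, then $x\unlhd y$.
\end{lemma}

\begin{proof}
A word $u$ of content $\beta$ is legal for $\mu$ if and only if $us^k$ is legal for $\mu'$. In that case $D(us^k)=D(u)$. No word of $M'$ ends in $s^{k+1}$, because only $k$ particles finish at $s+1$.

Let $e=\sum_ue(us^k)$ be the unit of $R_0=R(\beta)\otimes R(k\alpha_s)$. A shuffle $w\neq1$ moves the last letter of the first block into one of the last $k$ positions. So $e\psi_we(us^k)\neq0$ forces $u$ to end in $s$, and then $e(us^k)M'=0$. Thus $e\psi_weM'=0$. By (K2),
\[
eR(\beta+k\alpha_s)v=R_0v\qquad\text{for all }v\in eM'.
\]

Since $x\unlhd'y$, the submodule generated by $e(u_xs^k)M'$ contains $e(u_ys^k)M'$. Hence $e(u_ys^k)R_0e(u_xs^k)M'\neq0$. So there is a sequence of words $u_x=u^0,u^1,\dots,u^t=u_y$, each obtained from the previous one by a swap $s_r$, for which the maps
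\[
\psi_r\colon e(u^is^k)M'\to e(u^{i+1}s^k)M'
\]
are nonzero. The words $u^i$ are legal and have compatible diagrams. By Proposition \ref{prop-simple}, $D(u^i)=D(x_i)$ with $x_i\in S$. By Lemma \ref{lem-edge} for $M'$, either $x_i=x_{i+1}$ or $d(x_{i+1})>d(x_i)$. In the latter case, the words $u^i,u^{i+1}$ show that $x_i\to x_{i+1}$ in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (1) is in Proposition \ref{prop-simple}. If $x\unlhd y$, then $x\preceq y$ by Lemma \ref{lem-comb}(2).

Conversely, let $x\preceq y$. By the same lemma, there is an ascending sequence in $\cN$ from $D(x)$ to $D(y)$. By Lemma \ref{lem-far} and Proposition \ref{prop-simple}, the relation $x\unlhd y$ holds for $(\lambda,\mu+K)$ when $K$ is large. We can pass from $\mu$ to $\mu+K$ by steps as in Lemma \ref{lem-descent}, moving the rightmost occupied site first. So $x\unlhd y$ holds for $(\lambda,\mu)$.

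Part (2) now follows from Lemma \ref{lem-edge}. The order is generated by $\to$, so every cover is a pair of neighbours on which $d$ rises by one. Conversely, such a pair is comparable by definition. It is a cover because $d$ is strictly increasing on the poset. This proves (3).
\end{proof}

\section{Products of many ladders}\label{sec-hard}

We construct a word that occurs in only one simple module, and whose splittings count vertex covers with positive weights.

\subsection{A tight monomial}
Let $u=i_1^{a_1}\cdots i_t^{a_t}$ and $P$ be as in (K3). By \cite{KL}, the graded dimension of $\End(P)$ is the norm of the corresponding monomial in divided powers, for Lusztig's bilinear form. The standard formula for this norm (see \cite{Lus,Rei}) gives
\begin{equation}\label{eq-form}
\dim_q\End(P)=\sum_Aq^{\delta(A)}\prod_{p,r}\prod_{j=1}^{A_{pr}}\frac1{1-q^{2j}}.
\end{equation}
Here $A$ runs over the $t\times t$ matrices of nonnegative integers with row sums and column sums $a_1,\dots,a_t$, and with $A_{pr}=0$ unless $i_p=i_r$. The exponent is
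\[
\delta(A)=-\sum_{p<p',\ r>r'}(\alpha_{i_p},\alpha_{i_{p'}})A_{pr}A_{p'r'}+\sum_{p,r}A_{pr}^2-\sum_pa_p^2.
\]
We think of $A_{pr}$ as a number of strands from block $p$ to block $r$. The first sum then runs over crossings.

Fix $h\geq3$ and $m\geq1$. Let $u$ be the concatenation of the following five \emph{levels}. Within a level, each letter listed forms one block of the stated size.
\[
\begin{array}{c|c|c}
\text{level}&\text{letters}&\text{block size}\\ \hline
0&2,4,\dots,2m&h\\
1&1,3,\dots,2m+1&h\\
2&0,2,\dots,2m+2&h\\
3&1,3,\dots,2m+1&h-1\\
4&2,4,\dots,2m&1
\end{array}
\]

\begin{lemma}\label{lem-tight}
The projective module $P$ attached to $u$ is indecomposable.
\end{lemma}

\begin{proof}
By \eqref{eq-form}, it suffices to show that $\delta(A)>0$ for every non-diagonal $A$. Indeed, $\End(P)$ is then nonnegatively graded, with only scalars in degree zero.

The parts of $A$ belonging to an odd letter (levels $1,3$) and to one of the letters $2,4,\dots,2m$ (levels $0,2,4$) have the forms
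\[
\begin{pmatrix}h-y&y\\y&h-1-y\end{pmatrix},\qquad
\begin{pmatrix}h-x&x-w&w\\x-w'&h-x-\eta&z-w\\w'&z-w'&1-z\end{pmatrix}.
\]
Here $x,y\geq0$, $\ 0\leq w,w'\leq z\leq1$, and $\eta=z-w-w'\in\{0,\pm1\}$. For the letters $0$ and $2m+2$, which have a single block, we put $x=z=\eta=0$.

The strands of an odd letter cross each other $y^2$ times. So the terms of $\delta(A)$ involving only this letter add up to
\begin{equation}\label{eq-odd}
2y^2-2(2h-1)y.
\end{equation}
The strands of an even letter cross each other $x^2+z+(w+w')(h-x)+ww'$ times. Checking the five possible values of $(z,w,w')$, we find that the terms involving only this letter add up to
\begin{equation}\label{eq-even}
2x^2-4hx+2x\eta-2hz.
\end{equation}

Now take an even letter and an adjacent odd letter. An even strand between levels $0$ and $2$, in either direction, crosses $h$ odd strands. One between levels $2$ and $4$ crosses $h-1$ of them, and one between levels $0$ and $4$ crosses $2h-1$. A strand that stays at level $2$ crosses $2y$, and the remaining strands cross none. So this pair of letters contributes
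\begin{equation}\label{eq-pair}
2hx+2(h-1)z+2y(h-x-\eta).
\end{equation}

Each of the letters $1,\dots,2m+1$ lies in exactly two adjacent pairs. So we add half of \eqref{eq-odd} and half of \eqref{eq-even} to \eqref{eq-pair}. This shows that $\delta(A)$ is the sum, over all adjacent pairs, of
\[
\bigl((x-y)^2+\eta(x-y)\bigr)+(1-\eta)y+(h-2)z.
\]
All three terms are nonnegative. If they vanish, then $z=0$, hence $\eta=0$, and hence $x=y=0$. So $\delta(A)>0$ unless $A$ is diagonal.
\end{proof}

Let $\sigma$ be the unique graded simple quotient of $P$. By the lemma and (K3), it is the only simple module that has $u$ as a word. Its multiplicity in any module $M$ is
\begin{equation}\label{eq-mult}
\dim\Hom(P,M)=\frac{\dim e(u)M}{a_1!\cdots a_t!}.
\end{equation}

The multisegment of $\sigma$ can be found in time polynomial in $h$ and $m$. For irreducible $\tau$, the cosocle of $\tau\times\rho\nu^i$ is irreducible, and its multisegment is obtained from that of $\tau$ by an explicit matching rule \cite{Jan,Min} (see also \cite[\S5]{LM}). Apply this rule successively to the letters of $u$. The result is an irreducible quotient of $\rho\nu^{u_1}\times\rho\nu^{u_2}\times\cdots$. It has $u$ as a word, so it is $\sigma$.

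\subsection{Vertex covers}
Let $G$ be a graph with vertex set $W$ of size $2h-1$ and edges $N_1,\dots,N_m$. The edges are two-element subsets of $W$, and may be repeated. For $v\in W$, put $\epsilon_f(v)=1$ if $v\in N_f$, and $\epsilon_f(v)=0$ otherwise. Put also $\epsilon_{m+1}(v)=0$. Then
\[
\pi_v=L\Bigl([1,1+\epsilon_1(v)]+\sum_{f=1}^m[2f,\,2f+1+\epsilon_{f+1}(v)]\Bigr)
\]
is a ladder whose segments have length at most $3$. Let $\Pi_G$ be the product of all the $\pi_v$, of $h$ copies of $\rho$, and of $h$ copies of $\rho\nu^{2m+2}$.

\begin{proposition}\label{prop-cover}
The multiplicity of $\sigma$ in $\Pi_G$ is
\[
\sum_{C\subseteq W,\ |C|=h}\ \prod_{f=1}^m|C\cap N_f|.
\]
\end{proposition}

\begin{proof}
By Section \ref{sec-ladder}, a word of $\pi_v$ contains each of $1,\dots,2m+1$ once, and a second copy of $2f$ whenever $v\in N_f$. The only constraints are that the letters $2f\pm1$ come after the first copy of $2f$, and before the second copy if there is one.

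No factor can supply two letters to one block of $u$. So, by (K2), the number \eqref{eq-mult} counts the ways of assigning levels to the letters of all factors, subject to these constraints and to the block sizes. For the letters $0$ and $2m+2$ there is no choice.

For $1\leq i\leq2m+1$, let $C_i$ be the set of $v$ whose first copy of $i$ is at level $0$ or $1$. A second copy cannot be at level $0$, so $|C_i|=h$. The constraints give $C_{2f\pm1}\subseteq C_{2f}$. Hence all the $C_i$ equal one set $C$. For $v\notin C$, the odd letters are at level $3$ and the first copies of the even letters are at level $2$.

For each $f$, it remains to place the two second copies of $2f$. One goes to level $2$ and the other to level $4$. The copy belonging to $v\in N_f$ can go to level $2$ exactly when $v\in C$. This leaves $|C\cap N_f|$ choices, independently for each $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hard}]
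By Proposition \ref{prop-cover}, $\sigma$ occurs in $\Pi_G$ if and only if $G$ has a vertex cover of size $h=(|W|+1)/2$. Deciding whether a graph has a cover of a given size $s\leq|W|$ is NP-complete \cite{Karp}. Adding an isolated vertex lowers $2s-|W|$ by one. Adding a disjoint triangle and increasing $s$ by two raises it by one. Neither operation changes the answer, so we can arrange that $|W|=2s-1$, that $s\geq3$, and that there is an edge. This proves NP-hardness.

Counting all vertex covers of a graph $H$ is \#P-complete \cite{PB}. Suppose that $H$ has $r\geq1$ vertices. Attach a new pendant vertex to each of them and add a disjoint triangle. The resulting graph $G$ has $2h-1$ vertices, where $h=r+2$. A cover of $G$ of size $h$ contains exactly one end of each pendant edge and two vertices of the triangle. So the number of such covers is three times the number of covers of $H$.

Now repeat every edge of $G$ exactly $2h$ times. The multiplicity in Proposition \ref{prop-cover} becomes $\sum_C(2^{2h})^{i(C)}$. Here $C$ runs over the covers of size $h$, and $i(C)$ is the number of edges of $G$ inside $C$. There are fewer than $2^{2h}$ such covers. Their number is therefore the sum of the digits of the multiplicity in base $2^{2h}$.
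\end{proof}

\end{document}
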